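\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,mathtools,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbb X}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\Sm}{\mathcal S}
\newcommand{\Len}{\mathcal L}
\newcommand{\one}{\mathbf 1}

\title{The Low Moments of Sums of Hecke Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda_f(n)$ be the Hecke eigenvalues of a holomorphic eigenform $f$ of weight $k$ and level one, and put $\Sm(x,f)=\sum_{x<n\le 2x}\lambda_f(n)$. For every length $1\le x\le k^2$, we show that $\Sm(x,f)$ is typically smaller than $\sqrt x$ by a factor of at least $(\log\log\Len)^{1/4}$, where $\Len=\min(x,k^2/x)$. More precisely, we bound all moments up to the second, proving a conjecture of Xu and Zheng. We also prove matching lower bounds, for every weight if $\Len\le k^{1/2-\epsilon}$, and for all but an arbitrarily small proportion of weights if $\Len\le k^{1-\epsilon}$.
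\end{abstract}

\maketitle

\section{Introduction}

The mean square of an arithmetical sum is the usual first measure of its size, but it may be dominated by rare large values. Harper \cite{H23} showed that this happens for sums of Dirichlet characters. Here we take up the same question for cusp forms. For even $k$, let $\mathcal B_k$ be the set of cuspidal Hecke eigenforms
\[f(z)=\sum_{n\ge1}\lambda_f(n)n^{(k-1)/2}e^{2\pi inz},\qquad \lambda_f(1)=1,\]
of weight $k$ for $\mathrm{SL}_2(\mathbb Z)$. We consider the sums and harmonic averages
\[\Sm(x,f)\coloneqq\sum_{x<n\le2x}\lambda_f(n),\qquad
\langle D\rangle\coloneqq\sum_{f\in\mathcal B_k}\frac{\Gamma(k-1)}{(4\pi)^{k-1}\|f\|^2}\,D(f).\]

Carmichael \cite{Car} evaluated $\langle\Sm(x,f)^2\rangle$ for $x=o(k^2/\log^6k)$. It has order $x$, and acquires a secondary main term at a transition $x\approx k$. Beyond a second transition $x\approx k^2$ the sums are much smaller. Our first theorem shows that, all the way up to this second transition, almost every sum is smaller than the second moment suggests. Put
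\[\Len\coloneqq\min\Big(x,\frac{k^2}{x}\Big),\qquad
\mathcal M_q(x,k)\coloneqq\bigg(\frac{x}{1+(1-q)\sqrt{\log\log(100\Len)}}\bigg)^q.\]

\begin{theorem}\label{upper}
Uniformly for even $k$, $1\le x\le k^2$ and $0\le q\le1$, we have
\[\langle|\Sm(x,f)|^{2q}\rangle\ll\mathcal M_q(x,k).\]
The same bound holds with $\sum_{n\le x}\lambda_f(n)$ in place of $\Sm(x,f)$.
\end{theorem}

The second theorem shows that this is the true order of magnitude.

\begin{theorem}\label{lower}
Let $\epsilon,\eta>0$. There is $C=C(\epsilon,\eta)$ such that the following hold for $0\le q\le1$.
\begin{enumerate}[label=(\roman*)]
\item If $C\le\Len\le k^{1/2-\epsilon}$, then
\[\langle|\Sm(x,f)|^{2q}\rangle\asymp_\epsilon\mathcal M_q(x,k).\]
\item If $C\le\min(x,K^2/x)\le K^{1-\epsilon}$, then for all but at most $\eta K$ even $k\in[K,2K]$,
\[\langle|\Sm(x,f)|^{2q}\rangle\asymp_{\epsilon,\eta}\mathcal M_q(x,k).\]
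The exceptional weights may depend on $x$ and $q$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Put $\Theta=x^{1/2}(\log\log(100\Len))^{-1/4}$. For $1\le x\le k^2$ and $V\ge2$, the forms with $|\Sm(x,f)|\ge V\Theta$ have harmonic measure $O(V^{-2}\log V)$. Whenever Theorem \ref{lower} applies with $q=2/3$, the forms with $|\Sm(x,f)|\gg\Theta$ have harmonic measure $\gg1$.
\end{corollary}

The first assertion is Markov's inequality with $1-q=1/(2\log V)$. The second is H\"older's inequality applied to the moments $q=2/3$ and $q=3/4$. In particular, $\Sm(x,f)=o(\sqrt x)$ for almost all $f$ as soon as $\Len\to\infty$. The hypothesis $k^2/x\to\infty$ cannot be dropped from the bound $\langle|\Sm(x,f)|\rangle=o(\sqrt x)$, since $\langle\Sm(x,f)\rangle$ has size $k$ for some $x\asymp k^2$ by \cite[Theorem 1.1]{Car}.

The closest earlier work is that of Xu and Zheng \cite{XZ}. They proved the upper bound for $x\le k\exp(-(\log\log k)^2)$ with $\min(x,k/x)$ in place of $\Len$, together with a weaker bound up to $x=k$. Their saving disappears at the first transition. Theorem \ref{upper} is the conjecture in \cite[Remark 1.4]{XZ}. They also determined the order of the low moments in the random model, that is, in the limit $k\to\infty$ with $x$ fixed. Hamdan, Leung and Wong \cite{HLW} independently obtained better than square-root cancellation in the level aspect. All of this descends from Harper's work on random multiplicative functions \cite{H20} and on character sums \cite{H23}. Harper has also recently obtained lower bounds for character sums; see the account in \cite[\S1]{XZ}.

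Our lower bounds fall short of the full range. We prove none for $k^{1-\epsilon}<x<k^{1+\epsilon}$, and for $\Len>k^{1/2-\epsilon}$ we must allow exceptional weights. The reason is that the proof uses a fourth moment, and near $x=k$ no sharp fourth moment bound is known for a single weight.

For Theorem \ref{upper}, we follow Harper in conditioning on the small primes. The main task is to keep control of the conditional second moment through the transition $x\approx k$, where orthogonality fails. We show that the off-diagonal of the Petersson formula, twisted by $\lambda_f(\ell)$, is the correlation of the sum with its Vorono\"i dual in the random model. It therefore enjoys the same saving as the diagonal. This extends the Poisson summation argument of \cite[\S4.1]{Car}, and is analogous to Hough's twisted second moment \cite{Hough}.

For Theorem \ref{lower}, we test the sum against a linear form in the eigenvalues at large primes. Its coefficients are damped wherever the Euler product crosses a barrier, as in \cite{H20}. The random model lower bound of \cite{XZ} is used as an input here.

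\begin{remark}
Section \ref{prelim} collects consequences of the Petersson and Vorono\"i formulae. Section \ref{random} treats the random model and its comparison with the family. The theorems are proved in Sections \ref{secupper} and \ref{seclower}. The required Bessel function estimates are in Appendix \ref{bessel}.
\end{remark}

\section{Preliminaries}\label{prelim}

\subsection{Notation}
We may assume that $k$ is large. Write $e(t)=e^{2\pi it}$ and
\[\nu=k-1,\qquad \varepsilon_k=(-1)^{k/2},\qquad x^*=\frac{\nu^2}{16\pi^2x}.\]

The random model is that of Cogdell and Michel \cite{CM}. Let the angles $\theta_p\in[0,\pi]$ be independent with density $\frac2\pi\sin^2\theta$, and let $\X$ be multiplicative with $\X(p^a)=\sin((a+1)\theta_p)/\sin\theta_p$. Then $\E[\X(m)\X(n)]=\delta_{mn}$. We use $\lambda$ to mean $\lambda_f$ inside an average over forms, and $\X$ under a probability or expectation. In both cases
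\begin{equation}\label{hecke}
\lambda(m)\lambda(n)=\sum_{d\mid(m,n)}\lambda(mn/d^2),\qquad|\lambda(n)|\le d(n).
\end{equation}
The norm $\|\cdot\|_r$ is the $L^r$ norm in the random model.

A \emph{Hecke polynomial of length $M$} is an expression $D=\sum_{n\le M}a(n)\lambda(n)$. Its \emph{size} is $[D]=\sum|a(n)|d(n)$. By \eqref{hecke}, length and size are submultiplicative.

For a weight $g$, put
\[\Sigma_g(z)=z^{-1/2}\sum_n\lambda(n)g(n/z),\qquad \hat g(t)=\int_0^\infty g(u)u^{-1/2+it}\,du.\]
We use $g_0=\one_{(1,2]}$, $g_1(u)=u^{-1}g_0(1/u)$ and $g_2=\one_{(0,1]}$, so that $\Sm(x,f)=\sqrt x\,\Sigma_{g_0}(x)$. For each of these weights and $z\ge2$,
\begin{equation}\label{crude}
|\hat g(t)|\asymp\frac1{1+|t|},\qquad \E\Sigma_g(z)^2\ll1,\qquad\E\Sigma_g(z)^4\ll(\log z)^4.
\end{equation}
For the last bound, note that by \eqref{hecke} the coefficient of $\lambda(h)$ in $\Sigma_g(z)^2$ is $O(d(h)/\sqrt h)$.

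\subsection{The Petersson Trace Formula}
The trace formula (see \cite[Lemma 2.1]{Car}) is
\begin{equation}\label{pet}
\langle\lambda(m)\lambda(n)\rangle=\delta_{mn}+2\pi\varepsilon_k\sum_{c\ge1}\frac{S(m,n;c)}{c}J_\nu\Big(\frac{4\pi\sqrt{mn}}c\Big).
\end{equation}
We record two standard consequences.

\begin{lemma}\label{orth}
Let $D$ be a Hecke polynomial.
\begin{enumerate}[label=(\roman*)]
\item If $D$ has length at most $k^2/200$, then $\langle D\rangle=\E D+O([D]e^{-\sqrt k})$.
\item Fix $0<\epsilon<1$ and a smooth compactly supported $h$, and let $H=K^{1-\epsilon/2}$. If $D$ has length at most $K^{4-2\epsilon}$, then for every $A$,
\[\sum_{k\text{ even}}h\Big(\frac{k-K}H\Big)\big(\langle D\rangle-\E D\big)\ll_{A,\epsilon,h}[D]K^{-A}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \cite[Corollary 2.2]{Car}. For (ii), use \eqref{pet} with $m=1$. By \eqref{A1}, only $c\ll K$ matter. It thus suffices to show that
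\[\sum_{k\text{ even}}h\Big(\frac{k-K}H\Big)i^kJ_{k-1}(v)\ll K^{-A}\qquad\text{for }v\le4\pi H^2.\]
Insert $J_{k-1}(v)=\frac1{2\pi}\int_{-\pi}^\pi e^{i(k-1)\theta-iv\sin\theta}d\theta$ and apply Poisson summation in $k$. We obtain a linear combination, with bounded coefficients, of the two integrals
\[\int\tilde h(\xi)\exp\Big(\frac{i(K-1)\xi}H\pm iv\cos\frac\xi H\Big)d\xi,\qquad\tilde h(\xi)=\int h(u)e^{iu\xi}du.\]
Truncate smoothly at $|\xi|\le K^{\epsilon/4}$. The phase then has derivative $\asymp K^{\epsilon/2}$ and bounded higher derivatives, so repeated integration by parts gives the claim.
\end{proof}

\subsection{The Dual Sum}\label{dualsec}
Let $k^{9/10}\le x\le k^2$ and $\Delta=x^{1/2}k^{1/10}$. Let $w$ be smooth, supported on $[1,2]$, equal to $1$ on $[1+\Delta^{-1},2-\Delta^{-1}]$, and such that $w^{(i)}\ll_i\Delta^i$. By \eqref{hecke},
\begin{equation}\label{smooth}
S_w\coloneqq\sum_n\lambda(n)w(n/x)=\sqrt x\,\big(\Sigma_{g_0}(x)+O(k^{-1/11})\big).
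\end{equation}
For $\lambda=\lambda_f$, the Vorono\"i formula (see \cite[Lemmas 2.3 and 2.4]{Car}) gives $S_w=\varepsilon_k\sum_m\alpha(m)\lambda_f(m)$, where
\begin{equation}\label{vor}
\alpha(m)=2\pi\int w(v/x)J_\nu(4\pi\sqrt{mv})\,dv\ll_Ax\Big(\frac{mx}{k^2+\Delta^2}\Big)^{-A}.
\end{equation}
We compare $\alpha$ with
\[\alpha^*(m)=\frac{\nu}{4\pi m}g_0\Big(\frac{x^*}m\Big),\qquad\text{for which}\qquad\sum_m\alpha^*(m)\lambda(m)=\sqrt x\,\Sigma_{g_1}(x^*).\]

\begin{lemma}\label{coeff}
Let $\mathcal N$ be the set of real $m>0$ for which $x^*/m$ is within $10k^{-1/2}$ of $1$ or $2$. If $m\le x^*/4$, then $\alpha(m)-\alpha^*(m)\ll k^{-100}$. Otherwise
\[\alpha(m)-\alpha^*(m)\ll m^{-1}\big(k^{7/8}+(mx)^{1/4}+k\one_{\mathcal N}(m)\big).\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{A1}. Put $\rho=x^*/m$ and $\mathcal I(v)=\int_0^vyJ_\nu(y)dy$. Integration by parts gives
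\[\alpha(m)=-\frac1{4\pi m}\int w'(u)\,\mathcal I\big(\nu\sqrt{u/\rho}\big)du.\]
Here $\int|w'|\ll1$, and $w'$ is supported within $k^{-1/2}$ of $\{1,2\}$. If $m\in\mathcal N$, then $\mathcal I\ll k$ throughout, by \eqref{A1} and \eqref{A3}. If $m\notin\mathcal N$, the argument of $\mathcal I$ differs from $k$ by at least $\sqrt k$, so
\[\mathcal I\big(\nu\sqrt{u/\rho}\big)=\nu\one_{u>\rho}+O\big(k^{7/8}+(mx)^{1/4}\big).\]
The main term contributes $\nu w(\rho)/(4\pi m)=\alpha^*(m)$.
\end{proof}

\begin{lemma}\label{dual}
Fix $0<\delta\le1/10$. For $k^{1+\delta}\le x\le k^2$,
\[\big\langle(\Sigma_{g_0}(x)-\varepsilon_k\Sigma_{g_1}(x^*))^2\big\rangle\ll_\delta\Len^{-1/6}.\]
\end{lemma}

\begin{proof}
By \eqref{vor}, we may truncate the dual sum at $m\le k^{\delta/2}(k^2+\Delta^2)/x\le2k^{1-\delta/2}$. By \eqref{smooth}, Lemma \ref{orth}(i) and Lemma \ref{coeff}, the left side is
\[\ll k^{-2/11}+\frac1x\sum_m|\alpha(m)-\alpha^*(m)|^2\ll k^{-2/11}+k^{-1/4}+x^{-1/2}+\frac{1+x^*k^{-1/2}}{x^*}.\]
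This suffices, since $x^*\asymp\Len\le k$.
\end{proof}

\section{The Random Model}\label{random}

\subsection{Euler Products}
For integers $j\ge0$, put $y_j=\exp(e^j)$, and let $\F_j$ be generated by the $\X(p)$ with $p\le y_j$. Define
\[L_p(t)=\Big(1-\frac{\lambda(p)}{p^{1/2+it}}+\frac1{p^{1+2it}}\Big)^{-1},\qquad F_j(t)=\prod_{p\le y_j}L_p(t),\]
\[G_j(t)=\sum_{p\le y_j}\Big(\frac{\lambda(p)\cos(t\log p)}{\sqrt p}+\frac{(\lambda(p)^2-2)\cos(2t\log p)}{2p}\Big).\]
Then $|F_j(t)|\asymp e^{G_j(t)}$, and $\E|F_j(t)|^2=\Pi_j\coloneqq\prod_{p\le y_j}(1-1/p)^{-1}\asymp e^j$. With $d\mu=dt/(\pi(1+t^2))$, we set
\[V_j=\Pi_j^{-1}\int|F_j(t)|^2d\mu(t),\qquad\sigma_j=\frac1{1+(1-q)\sqrt j}.\]
Note that $\E V_j=1$. Hoeffding's inequality gives, for $j,r\ge1$,
\begin{equation}\label{subg}
\|G_j(t)\|_r\ll\sqrt{rj}+j,\qquad\|G_j'(t)\|_4\ll e^j,\qquad\|e^{G_j(t)}\|_r\le e^{O_r(j)}.
\end{equation}
Since $|L_p(t)|^2=1+2\lambda(p)p^{-1/2}\cos(t\log p)+O(1/p)$, we also have
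\begin{equation}\label{twopt}
\E|L_p(t)L_p(t')|^2=1+\frac2p\big(1+\cos((t-t')\log p)+\cos((t+t')\log p)\big)+O(p^{-3/2}).
\end{equation}
In particular $\E V_j^2\ll e^{4j}$. By the prime number theorem and partial summation, for $2\le y<y'$,
\begin{equation}\label{pnt}
\sum_{y<p\le y'}\frac{\cos(\tau\log p)}p\ \begin{cases}\ge-O(\log(2+|\tau|))&\text{for all real }\tau,\\=O_A(1)&\text{if }(\log y)^{-1}\le|\tau|\le(\log y)^A.\end{cases}
\end{equation}

\begin{lemma}\label{condvar}
Let $g\in\{g_0,g_1,g_2\}$, let $j$ be large, and let $\log z\ge e^{2j}$. Then
\[\E[\Sigma_g(z)^2\mid\F_j]\ll V_j+E,\qquad\text{where }\E|E|\ll e^{-10j}.\]
\end{lemma}

\begin{proof}
Let $b(v)=\sum_m\X(m)g(m/v)$, summed over $y_j$-smooth $m$. The conditional expectation equals $z^{-1}\sum_rb(z/r)^2$, summed over $r$ with no prime factor up to $y_j$.

The function $b$ vanishes for $v<1/2$. Either $b(v)$ or $b(v)/v$ is constant on each suitably half-open interval between consecutive half-integers. If such an interval lies at $v\le z^{1/3}$, Brun's sieve shows that it contains $z/r$ for $O(ze^{-j}v^{-2})$ of our integers $r$. By Plancherel's theorem, these intervals contribute
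\[\ll e^{-j}\int_0^\infty b(v)^2\frac{dv}{v^2}=\frac{e^{-j}}{2\pi}\int|F_j(t)\hat g(t)|^2dt\ll V_j.\]
By Rankin's trick, $\E b(v)^2\ll v^{1-e^{-j}}e^{O(j)}$. So the remaining terms have mean
\[\ll e^{O(j)}\exp(-\tfrac13e^{-j}\log z)\log z\ll e^{-10j}.\qedhere\]
\end{proof}

\subsection{A Barrier Estimate}
Let $\Q_t$ be the probability measure under which the $\X(p)$ remain independent, with the law of each multiplied by the density $(1-1/p)|L_p(t)|^2$. Thus $\Q_t(\mathcal A)=\Pi_j^{-1}\E[|F_j(t)|^2\one_{\mathcal A}]$ for $\mathcal A\in\F_j$. The next proof combines optional stopping with a correlation inequality, as in \cite{DSW}.

\begin{lemma}\label{ballot}
For integers $j\ge0$, $h\ge1$ and real $b\ge1$,
\[\Q_t\big(G_{j+i}(t)-G_j(t)\le i+b+\log i\text{ for }1\le i\le h\big)\ll\frac{b+\log(2+|t|)}{\sqrt h}.\]
\end{lemma}

\begin{proof}
All expectations in this proof are under $\Q_t$. Up to $O(p^{-3/2})$, the term of $G_j(t)$ indexed by $p$ has mean $(1+\frac12\cos(2t\log p))/p$ and variance $(1+\cos(2t\log p))/(2p)$.

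Let $M_i=\xi_1+\dots+\xi_i$ be $G_{j+i}(t)-G_j(t)$ minus its mean. The steps $\xi_i$ are independent and uniformly sub-Gaussian. Put $\beta=b+C\log(2+|t|)$ with $C$ large. By \eqref{pnt}, we have $\E M_i^2\ge i/2-\beta$, and our event implies $M_i\le\beta+\log i$ for $i\le h$. Let $\tau$ be the first $i$ at which this inequality fails, and let $P_h=\Q_t(\tau>h)$.

We have $M_\tau\le\beta+2\log\tau+\sum_i(|\xi_i|-\log i)_+$, and the last sum has bounded mean. Since $\E M_{\min(\tau,h)}=0$, it follows that
\[\E[(\beta+\log h-M_h)\one_{\tau>h}]\ll\beta+\E\log\min(\tau,h)\le\beta+\sum_{i<h}P_i/i.\]
The left side is at least $\E[(-M_h)_+\one_{\tau>h}]$. Both factors are decreasing functions of the steps, so by Harris's inequality this is at least $P_h\,\E(-M_h)_+$. For $h\ge\beta^2$ we have $\E M_h^2\gg h$ and $\E M_h^4\ll h^2$, whence $\E(-M_h)_+\gg\sqrt h$. Therefore
\[P_h\sqrt h\ll\beta+\sum_{i<h}P_i/i,\]
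and this is trivial for $h<\beta^2$. Inserting $P_i\le1$ gives $P_h\ll(\beta+\log h)/\sqrt h$. Inserting that bound in turn gives $P_h\ll\beta/\sqrt h$.
\end{proof}

For $a\ge1$, let $\mathcal E_a$ be the event that
\[G_j(t)\le j+a+\log j+\log(2+|t|)\qquad\text{for all }j\ge1\text{ and }t\in\mathbb R.\]
On a unit interval, $\sup|F_j|^2\le\int(|F_j|^2+2|F_jF_j'|)$. This has mean $O(e^{2j})$, since $\E|F_j'|^2\ll e^{3j}$. A union bound gives $\mathbb P(\mathcal E_a^c)\ll e^{-2a}$.

Let $0\le q<1$, and partition the probability space according to the least integer $r\ge1$ for which $\mathcal E_{r/(1-q)}$ holds. H\"older's inequality then gives, for any $Z\ge0$,
\begin{equation}\label{holder}
\E Z^q\ll\sum_{r\ge1}e^{-r}\,\E[Z\one_{\mathcal E_{r/(1-q)}}]^q.
\end{equation}

\begin{lemma}\label{chaos}
For large $j$ and $1/2\le q\le1$, we have $\E V_j^q\asymp\sigma_j^q$.
\end{lemma}

\begin{proof}
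Integrating Lemma \ref{ballot} against $\mu$ gives $\E[V_j\one_{\mathcal E_a}]\ll a/\sqrt j$. The upper bound follows from \eqref{holder} and $\E V_j^q\le1$.

For the lower bound we use \cite[Theorem 1.8]{XZ}. It states that, uniformly for large $z$ and $0\le q\le1$,
\[\E\Big|\sum_{n\le z}\X(n)\Big|^{2q}\asymp\Big(\frac z{1+(1-q)\sqrt{\log\log z}}\Big)^q.\]
Take $\log z=e^{2j}$. Jensen's inequality and Lemma \ref{condvar} with $g=g_2$ give $\sigma_j^q\ll\E V_j^q+e^{-5j}$.
\end{proof}

\subsection{Comparison with the Family}
We approximate functions of the $G_j(t)$ by Hecke polynomials, using band-limited smoothing followed by Taylor's theorem (compare \cite{H23} and \cite{KNW}).

\begin{lemma}\label{taylor}
Let $\Psi:\mathbb R^J\to[-1,1]$ be continuous, with Fourier transform supported in $[-\Lambda,\Lambda]^J$, where $\Lambda\ge1$. Let $j$ be large, and let each coordinate of $\mathbf G=(G^{(1)},\dots,G^{(J)})$ be of the form $G_i(t)$ with $i\le j$. Let $m\ge(\Lambda Jj)^2$ be even, let $P$ be the Taylor polynomial of $\Psi$ at $0$ of degree $m-1$, and put
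\[R=\frac{(\Lambda J)^m}{m!}\sum_{i\le J}(G^{(i)})^m.\]
Then $|\Psi(\mathbf G)-P(\mathbf G)|\le R$. Both $P(\mathbf G)$ and $R$ are Hecke polynomials of length at most $y_j^{2m}$ and size at most $(\Lambda Jy_j)^{2m}$. Moreover $\|R\|_r\le e^{-m}$ once $j$ is large in terms of $r$.
\end{lemma}

\begin{proof}
By Bernstein's inequality, each partial derivative of $\Psi$ of order $i$ is bounded by $\Lambda^i$. This gives the remainder bound. Each coordinate of $\mathbf G$ has length at most $y_j^2$ and size at most $y_j$, which gives the second claim. Finally, \eqref{subg} gives $\|R\|_r\le J(C\Lambda J\sqrt{rj/m})^m\le J(C\sqrt{r/j})^m$.
\end{proof}

We next discretise $V_j$, which is $\asymp e^{-j}\int e^{2G_j}d\mu$. Partition $[-e^{Aj},e^{Aj}]$ into $J=e^{O(j)}$ intervals $I_i$ of length at most $e^{-Aj}$, choose $t_i\in I_i$, and put
\[U_j=\frac1j+e^{-j}\sum_{i\le J}\mu(I_i)e^{2G_j(t_i)}.\]
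By \eqref{subg}, we may fix the absolute constant $A$ so that
\begin{equation}\label{UV}
V_j\ll U_j+E,\qquad U_j\ll V_j+1/j+E,\qquad\text{where }\|E\|_2\ll e^{-10j}.
\end{equation}
Hence, for $1/2\le q\le1$,
\begin{equation}\label{Uq}
\E U_j\ll1,\qquad\E U_j^q\ll\sigma_j^q.
\end{equation}
Call a locally Lipschitz function $\phi$ \emph{tame} if $|\phi(u)|+|u\phi'(u)|\le e^{2j}$ for $u\ge1/j$.

\begin{lemma}\label{transfer}
There is an absolute constant $0<c_0\le1/4$ with the following property. Let $z$ be large, and put
\begin{equation}\label{params}
N=\lfloor\log\log z\rfloor,\qquad j=\lfloor c_0N\rfloor,\qquad U=U_j.
\end{equation}
Let $\mathbb M$ be an average over eigenforms with non-negative weights, and let $D\ge0$ be a function of the form. Let $D'$ be a random variable with $\E|D'|\ll e^{4j}$ and $\|D'\|_2\le(\log z)^{O(1)}$. Suppose that
\begin{equation}\label{hyp}
\mathbb M[D\lambda(\ell)]=\E[D'\X(\ell)]+O(z^{-1/30})\qquad\text{for }\ell\le\exp(\sqrt{\log z}).
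\end{equation}
Then, for every tame $\phi$,
\[\mathbb M[D\phi(U)]=\E[D'\phi(U)]+O(e^{-j}).\]
\end{lemma}

\begin{proof}
As a function of $\mathbf G=(G_j(t_i))_{i\le J}$, the quantity $e^{-2j}\phi(U)$ is bounded by $1$ and is $2$-Lipschitz in the supremum norm. Let $\kappa$ be the probability density proportional to $(\sin(v/4)/v)^4$. Convolving with $\prod_i\Lambda\kappa(\Lambda v_i)$, where $\Lambda=Je^{7j}$, we obtain
\[\phi(U)=e^{2j}\Psi(\mathbf G)+O(e^{-5j})\]
pointwise, with $\Psi$ as in Lemma \ref{taylor}. The error term contributes $O(e^{-j})$ on each side, by \eqref{hyp} with $\ell=1$.

Apply Lemma \ref{taylor} with $e^j\le m\le e^{O(j)}$. If $c_0$ is small, then $P(\mathbf G)$ and $R$ have length and size at most $\exp(\sqrt{\log z})$. Since $D\ge0$, \eqref{hyp} gives
\[\mathbb M[D\Psi(\mathbf G)]=\mathbb M[DP(\mathbf G)]+O(\mathbb M[DR])=\E[D'\Psi(\mathbf G)]+O\big(\|D'\|_2e^{-m}+z^{-1/40}\big).\]
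The last error term is smaller than any power of $\log z$.
\end{proof}

\section{The Upper Bound: Proof of Theorem \ref{upper}}\label{secupper}

Throughout this section, $\Sigma_0=\Sigma_{g_0}(x)$ and $\Sigma_1=\Sigma_{g_1}(x^*)$.

\subsection{A Twisted Second Moment}
The following lemma supplies \eqref{hyp} around $x=k$. For $\ell=1$, its second main term is the secondary term of \cite[Theorem 1.2]{Car}.

\begin{lemma}\label{twisted}
There is an absolute constant $0<\delta\le1/10$ such that, for $k^{1-\delta}\le x\le k^{1+\delta}$ and $\ell\le k^\delta$,
\[\langle\Sigma_0^2\lambda(\ell)\rangle=\E[\Sigma_0(\Sigma_0+\varepsilon_k\Sigma_1)\X(\ell)]+O(k^{-1/20}).\]
\end{lemma}

\begin{proof}
Write $A\lesssim B$ if $A\ll k^{C\delta}B$ for an absolute constant $C$. With $S_w$ as in \S\ref{dualsec}, \eqref{hecke} gives
\[\lambda(\ell)S_w=\sum_{ab=\ell}\sum_mw(am/x)\lambda(bm).\]
By \eqref{pet}, $\langle S_w^2\lambda(\ell)\rangle$ therefore equals $\E[S_w^2\X(\ell)]$ plus
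\[2\pi\varepsilon_k\sum_{ab=\ell}\sum_{c}\frac1c\sum_{m,n}w\Big(\frac{am}x\Big)w\Big(\frac nx\Big)S(bm,n;c)J_\nu\Big(\frac{4\pi\sqrt{bmn}}c\Big).\]
By \eqref{A1}, we may assume that $c\lesssim1$. Open the Kloosterman sum and apply Poisson summation. The sum over $m,n$ becomes
\[\sum_{\substack{r\bmod c\\(r,c)=1}}\ \sum_{\substack{h_1\equiv b\bar r\bmod c\\h_2\equiv r\bmod c}}I(h_1,h_2),\]
where
\[I(h_1,h_2)=\iint w\Big(\frac{au}x\Big)w\Big(\frac vx\Big)J_\nu\Big(\frac{4\pi\sqrt{buv}}c\Big)e\Big(\frac{h_1u+h_2v}c\Big)du\,dv.\]
All derivatives of $J_\nu$ are bounded by $1$, so integration by parts lets us assume that $h_1,h_2\lesssim1$.

\emph{Non-zero frequencies.} Substitute $u=x\rho e^\theta/a$ and $v=x\rho e^{-\theta}$. Then
\[I(h_1,h_2)=\frac{2x^2}a\iint w(\rho e^\theta)w(\rho e^{-\theta})J_\nu(Z\rho)e(\rho\psi(\theta))\,\rho\,d\rho\,d\theta,\]
where
\[Z=\frac{4\pi x}c\sqrt{\frac ba},\qquad\psi(\theta)=\frac xc\Big(\frac{h_1}ae^\theta+h_2e^{-\theta}\Big).\]
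We have $k\lesssim Z\lesssim k$. On the support, $1\le\rho\le2$, $|\theta|\le1$ and $\psi^{(i)}\lesssim k$.

Suppose that $(h_1,h_2)\ne(0,0)$. If $h_1h_2\le0$, then $|\psi'|\gtrsim k$. Otherwise $\psi'$ is a multiple of $\sinh(\theta-\theta_0)$ for some $\theta_0$. In either case there is $\theta_0$ such that $|\psi'(\theta)|\gtrsim k|\theta-\theta_0|$ on the support. Split the integral smoothly at $|\theta-\theta_0|\asymp k^{-1/3}$.

On the outer part, $|\psi'|\gtrsim k^{2/3}$, and each $\theta$-derivative of the weight costs $O(\Delta)$. Each integration by parts in $\theta$ (see \cite[Lemma 8.1]{BKY}) thus gains a factor $\lesssim\Delta k^{-2/3}+k^{-1/6}\lesssim k^{-1/15}$. So this part is negligible when $\delta$ is small.

On the inner part we integrate over $\rho$ first. The weight has bounded variation, so Lemma \ref{besselft} shows that the $\rho$-integral is $\lesssim k^{-5/6}$. Altogether,
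\[I(h_1,h_2)\lesssim x^2k^{-1/3-5/6}\lesssim xk^{-1/6}.\]

\emph{The zero frequency.} This occurs only for $c=1$. By Lemma \ref{coeff},
\[2\pi I(0,0)=\int w(au/x)\alpha(bu)\,du=\int g_0(au/x)\alpha^*(bu)\,du+O(xk^{-1/8+C\delta}).\]
The last integrand has total variation $\lesssim1$, so we may replace the integral by a sum over integers. By \eqref{hecke},
\[\sum_{ab=\ell}\sum_mg_0(am/x)\alpha^*(bm)=x\,\E[\Sigma_0\Sigma_1\X(\ell)].\]

It remains to remove the smoothing. The case $\ell=1$ shows that $\langle S_w^2\rangle\ll x$. So by \eqref{smooth} and Cauchy--Schwarz, replacing $S_w^2$ by $x\Sigma_0^2$ costs $O(xk^{-1/11+\delta})$ on each side. The lemma follows on taking $\delta$ small.
\end{proof}

\subsection{Completion of the Proof}
By H\"older's inequality we may assume that $q\ge1/2$. If $\Len$ is bounded, the result is trivial for $x\le k$ and follows from Lemma \ref{dual} for $x>k$. So let $\Len$ be large, and take $z=\Len$ in \eqref{params}. With $\delta$ as in Lemma \ref{twisted}, put
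\[(D,D')=\begin{cases}(\Sigma_0^2,\ \Sigma_0^2)&\text{if }x<k^{1-\delta},\\(\Sigma_0^2,\ \Sigma_0^2+\varepsilon_k\Sigma_0\Sigma_1)&\text{if }k^{1-\delta}\le x\le k^{1+\delta},\\(\Sigma_1^2,\ \Sigma_1^2)&\text{if }x>k^{1+\delta}.\end{cases}\]
In view of Lemma \ref{dual}, it suffices to show that $\langle D^q\rangle\ll\sigma_j^q$.

By \eqref{crude} and Lemmas \ref{orth}(i) and \ref{twisted}, Lemma \ref{transfer} applies to the pairs $(D,D')$ and $(1,1)$. Let $U'=\min(U,e^j)$. Since $D^q\le D(U')^{q-1}+(U')^q$, we obtain
\[\langle D^q\rangle\le\E[|D'|(U')^{q-1}]+\E U^q+O(e^{-j}).\]
Now condition on $\F_j$. Using $|\Sigma_0\Sigma_1|\le\Sigma_0^2+\Sigma_1^2$, Lemma \ref{condvar} and \eqref{UV}, we find that
\[\E[|D'|(U')^{q-1}]\ll\E[U(U')^{q-1}]+e^{-j}\ll\E U^q+e^{-(1-q)j}.\]
Both terms are $O(\sigma_j^q)$, the first by \eqref{Uq}. This proves the bound for $\Sm(x,f)$.

Finally, $\sum_{n\le x}\lambda_f(n)=\sum_{i\ge1}\Sm(x/2^i,f)$. The terms with $x/2^i<1$ contribute $O(1)$, and replacing $x$ by $x/2^i$ reduces $\Len$ by a factor of at most $2^i$. Minkowski's inequality therefore gives the second assertion.\qed

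\section{The Lower Bound: Proof of Theorem \ref{lower}}\label{seclower}

We may assume that $\epsilon\le1/10$. Let $g\in\{g_0,g_1\}$, let $z$ be large, and write $\Sigma=\Sigma_g(z)$. Define $N$, $j$ and $U$ by \eqref{params}. Put $\sigma=\sigma_j$ and $j_1=N-\lceil9\log N\rceil$.

\subsection{Discarding Large Values of the Euler Product}
Call $t$ \emph{good} if $|t|\le N$ and
\[G_i(t)\le i-21\log N\qquad\text{for }j\le i\le j_1.\]
For any $i\ge j_1$, put
\[V^\flat=\E\Big[\Pi_i^{-1}\int_{t\text{ good}}|F_i(t)|^2d\mu(t)\ \Big|\ \F_j\Big].\]
This does not depend on $i$, and $V^\flat\le V_j$.

\begin{lemma}\label{good}
There is an absolute constant $C_0$ such that $\E(V^\flat)^q\gg\sigma^q$ whenever $1/2\le q\le1-C_0/\sqrt N$.
\end{lemma}

\begin{proof}
Let $Z$ be the contribution to $V_{2N}$ of those $t$ that are not good. Fix $|t|\le N$, and suppose that $\mathcal E_a$ holds and $t$ is not good. Let $i\in[j,j_1]$ be the first index with $G_i(t)>i-21\log N$. Then
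\[G_{i+h}(t)-G_i(t)\le h+a+24\log N\qquad\text{for }1\le h\le N.\]
Apply Lemma \ref{ballot} to these $N$ steps, conditionally on $\F_i$, and sum over the disjoint possibilities for $i$. Then apply it to the first $j$ steps. This gives
\[\Q_t(\mathcal E_a\text{ holds at }t\text{ up to index }2N,\ t\text{ is not good})\ll\frac{a+\log(2+|t|)}{\sqrt N}\cdot\frac{a+\log N}{\sqrt N}.\]
The range $|t|>N$ contributes $O(1/N)$ to $\E Z$. Hence $\E[Z\one_{\mathcal E_a}]\ll a(a+\log N)/N$, and \eqref{holder} gives
\[\E Z^q\ll\sigma^q\big(C_0^{-1}+N^{-1/2}\log N\big)^q.\]
By Jensen's inequality, $\E(V^\flat)^q\ge\E(V_{2N}-Z)^q\ge\E V_{2N}^q-\E Z^q$. The result follows from Lemma \ref{chaos} if $C_0$ is large.
\end{proof}

\subsection{The Test Function}

\begin{lemma}\label{test}
Fix $\eta_0>0$. There is a real Hecke polynomial $T$, of length at most $z^{1+\epsilon/4}$ and size $z^{O(1)}$, such that $\|T\|_8\le(\log z)^{O(1)}$ and
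\begin{align}
\E[\Sigma T\mid\F_j]&\ge c_1V^\flat-\eta_0V_j-E,\label{T1}\\
\E[T^4\mid\F_j]&\ll_{\epsilon,\eta_0}V_j^2+N^{-3}V_j+E.\label{T2}
\end{align}
Here $c_1>0$ is absolute, and $\E|E|\ll_{\epsilon,\eta_0}e^{-j}$.
\end{lemma}

\begin{proof}
We write $E$ for any random variable with $\E|E|\ll_{\epsilon,\eta_0}e^{-j}$.

\emph{Construction.} Let $\psi(v)=\int_v^\infty\kappa$, where $\kappa$ is the probability density proportional to $(\sin v/v)^{2N^2}$. For some absolute $c>0$, we have $\psi(v)\le e^{-cN^2}$ if $v\ge1$, and $\psi(v)\ge1-e^{-cN^2}$ if $v\le-1$. Put
\[W_i(t)=\psi(G_i(t)-i+20\log N),\qquad W(t)=\prod_{j\le i\le j_1}W_i(t).\]
Then $0\le W\le1$, and $W(t)\ge1/2$ when $t$ is good. Also
\begin{equation}\label{cap}
W_i(t)|F_i(t)|^2\ll e^{2i}N^{-40}+e^{-cN^2}|F_i(t)|^2.
\end{equation}

Put $Y=z^{\epsilon/10}$, and apply Lemma \ref{taylor} to $W(t)$ with $\Lambda=2N^2$ and $m=4N^8$. Since $y_{j_1}^{2m}\le z^{8/N}$, we obtain a Hecke polynomial $\widetilde W(t)$ of length and size at most $Y$. It satisfies $\|W(t)-\widetilde W(t)\|_r\le e^{-N^8}$ for each fixed $r$. As a function of $t$, it is a real even trigonometric polynomial with frequencies in $[-\log Y,\log Y]$.

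Let $\gamma$ be smooth and supported on $[1/2,2]$, with $\gamma^{(i)}\ll_i(\log z)^i$, and equal to $g$ except within $1/\log z$ of the jumps of $g$. Then $\hat\gamma(t)\ll1/(1+|t|)$, with a matching lower bound for $|t|\le N$, and $\hat\gamma(t)\ll_A(\log z/|t|)^A$. Let $j_2=N-N_0$, where $N_0=N_0(\epsilon,\eta_0)$ is a large integer. Write $F=F_{j_2}$ and $\Pi=\Pi_{j_2}$, and define
\begin{align*}
A(u)&=\frac1{2\pi}\int F(t)\hat\gamma(t)e^{itu}dt=e^{-u/2}\sum_{n\ y_{j_2}\text{-smooth}}\lambda(n)\gamma(ne^{-u}),\\
B(u)&=\frac1{2\pi}\int\widetilde W(t)F(t)\hat\gamma(t)e^{itu}dt.
\end{align*}
With $u_p=\log(z/p)$, our test function is
\[T=\frac1\Pi\sum_{z/Y\le p\le zY}\frac{\lambda(p)\log p}{\sqrt p}B(u_p).\]
Expanding $\widetilde W$ expresses $B(u)$ in terms of the translates $A(u+\omega)$ with $|\omega|\le\log Y$. So $B(u)$ is a real Hecke polynomial of length at most $2Y^2e^u$. Thus $T$ has length at most $2zY^2$ and size $z^{O(1)}$.

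By \eqref{subg}, the suprema of $|A|$, $|A'|$, $|B|$ and $|B'|$ have $L^r$ norms $(\log z)^{O_r(1)}$. Below, the prime number theorem therefore lets us replace sums $\sum_p(\log p)/p$ by integrals over $|u|\le\log Y$, with error $E$. Similarly, we may replace $\widetilde W$ by $W$, and discard $|t|>(\log z)^2$.

\emph{The fourth moment.} Given $\F_{j_2}$, the terms of $T$ are independent and centred. Khintchine's inequality gives the bound for $\|T\|_8$. Together with Plancherel's theorem, it also gives
\[\E[T^4\mid\F_{j_2}]\ll_{N_0}\Big(\frac1\Pi\int_0^{(\log z)^2}W(t)^2|F(t)|^2d\mu(t)\Big)^2+E.\]
Expand the square as an integral over $t,t'\ge0$. For $j\le i\le j_1$, \eqref{twopt} and \eqref{pnt} give
\[\E[|F(t)F(t')|^2\mid\F_i]\ll|F_i(t)F_i(t')|^2e^{2(j_2-i)}\times\begin{cases}1&\text{if }|t-t'|\ge e^{-i},\\N^{36}&\text{if }i=j_1.\end{cases}\]
For pairs with $|t-t'|\ge e^{-j}$, take $i=j$ and use $W\le1$. These pairs contribute $O(V_j^2)$.

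For any other pair, let $i\le j_1$ be least with $|t-t'|\ge e^{-i}$, or let $i=j_1$ if there is no such index. Then $|t-t'|\le e^{1-i}$. Bound the weights by $W_i(t')$, condition on $\F_i$, and use \eqref{cap}. Apart from a negligible term, the integrand has expectation given $\F_j$ which is
\[\ll\Pi^{-2}N^{36}e^{2(j_2-i)}\cdot e^{2i}N^{-40}\cdot e^{i-j}|F_j(t)|^2\ll N^{-4}e^{i-j}|F_j(t)|^2.\]
Integrating over $t'$ and $t$, and summing over $i$, gives $O(N^{-3}V_j)$. This proves \eqref{T2}.

\emph{The correlation.} We have $\|\Sigma-\Sigma_\gamma(z)\|_2\ll e^{-N/2}$, and $\|T\|_2\ll_{\epsilon,\eta_0}e^j$ by \eqref{T2}. Since $c_0\le1/4$, we may replace $\Sigma$ by $\Sigma_\gamma(z)$ in \eqref{T1}. By orthogonality,
\[\E[\Sigma_\gamma(z)T\mid\F_{j_2}]=\frac1\Pi\sum_{z/Y\le p\le zY}\frac{\log p}pA(u_p)B(u_p)=\frac1\Pi\int_{-\log Y}^{\log Y}AB\,du+E.\]
The integral over the whole line contributes
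\[\frac1{2\pi\Pi}\int W(t)|F(t)\hat\gamma(t)|^2dt+E.\]
The main term here has expectation at least $c_1V^\flat$ given $\F_j$.

Since $A(u)=0$ for $u<-1$, it remains to bound the contribution of $u>\log Y$. Define $A_0$ like $A$, but with $F_j$ in place of $F$. Then
\[A(u)=\sum_r\X(r)r^{-1/2}A_0(u-\log r),\]
where $r$ runs over integers composed of primes in $(y_j,y_{j_2}]$. Hence
\[\frac1\Pi\E\Big[\int_{\log Y}^\infty A^2\ \Big|\ \F_j\Big]\le\frac1\Pi\sum_{r>\sqrt Y}\frac1r\int A_0^2+\int_{\frac12\log Y}^\infty A_0^2\ll\exp\Big(-\frac{\epsilon e^{N_0}}{20}\Big)V_j+E.\]
Here we used Rankin's trick, with exponent $e^{-j_2}$ in the first term and $e^{-j}$ in the second. Also $\Pi^{-1}\E[\int B^2\mid\F_j]\ll V_j+E$, with an absolute constant. Now use $|AB|\le\beta B^2+A^2/\beta$, taking $\beta$ small in terms of $\eta_0$ and then $N_0$ large. This proves \eqref{T1}.
\end{proof}

\subsection{Completion of the Proof}
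Suppose first that $2/3\le q\le1-C_0/\sqrt N$. Put $\theta=\max(0,\min(1,2-e^{-j}U))$. Then $\theta U^q$, $\theta U^{q-1}$ and $\theta U^{q-2}$ are tame functions of $U$.

We begin in the random model. The event $U>e^j$ has probability $O(e^{-j})$. By H\"older's inequality, it contributes $O(e^{-(1-q)j})=o(\sigma^q)$ to $\E(V^\flat)^q$. Lemma \ref{good} and H\"older's inequality therefore give
\[\sigma^q\ll\E(\theta V^\flat)^q\le\E[\theta V^\flat U^{q-1}]^q\,(\E U^q)^{1-q}.\]
By \eqref{Uq}, it follows that $\E[\theta V^\flat U^{q-1}]\gg\sigma^q$. On the other hand, \eqref{UV} and \eqref{Uq} give $\E[V_jU^{q-1}]\ll\sigma^q$. Take $\eta_0$ in Lemma \ref{test} to be a small absolute constant. Recalling that $U\ge1/N$, we conclude that
\begin{equation}\label{model}
\E[\theta U^{q-1}\Sigma T]\gg\sigma^q,\qquad\E[\theta(U^q+U^{q-2}T^4)]\ll_\epsilon\sigma^q.
\end{equation}

We now pass to the family. If $z\ll k^{1-\epsilon}$, then Lemmas \ref{orth}(i) and \ref{transfer} apply with $D=D'=(\Sigma\pm T)^2$. Subtracting the two results gives
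\begin{equation}\label{fam1}
\langle\theta U^{q-1}\Sigma T\rangle\gg\sigma^q.
\end{equation}
If $z\ll k^{1/2-\epsilon}$, they also apply with $D=D'=T^4$ and with $D=D'=1$. This gives
\begin{equation}\label{fam2}
\langle\theta(U^q+U^{q-2}T^4)\rangle\ll_\epsilon\sigma^q.
\end{equation}
If only $z\ll K^{1-\epsilon}$, we use Lemma \ref{orth}(ii) instead. This gives \eqref{fam2} on average over the even $k$ in any subinterval of $[K,2K]$ of length $\asymp K^{1-\epsilon/2}$. By Markov's inequality, \eqref{fam2} then holds for all but a proportion $\eta$ of these $k$, with a constant depending also on $\eta$.

For $s,t\ge0$, $0<\beta\le1$ and $2/3\le q\le1$, we have
\[st\le2\beta^{-1}s^{2q}+\beta(1+t^4).\]
Indeed, the second term suffices if $s\le\beta(1+t^3)/2$. Otherwise $s\ge\beta/2$ and $t^3\le2s/\beta$, and the first term suffices. Take $s=|\Sigma|/\sqrt U$ and $t=|T|/\sqrt U$, multiply by $\theta U^q$, and average over $\mathcal B_k$. With $\beta$ small, \eqref{fam1} and \eqref{fam2} give
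\begin{equation}\label{lowsig}
\langle|\Sigma|^{2q}\rangle\gg\sigma^q.
\end{equation}
For $q>1-C_0/\sqrt N$ we have $\sigma\asymp1$, and \eqref{lowsig} follows by H\"older's inequality from the endpoint case.

If $x\le k$, take $g=g_0$ and $z=x$. Then \eqref{lowsig} is the required lower bound. If $x>k$, take $g=g_1$. In part (i), let $z=x^*$. In part (ii), partition $[K,2K]$ into intervals of length $\asymp K^{1-\epsilon/2}$, and on each interval let $z$ be the value of $x^*$ at one of its weights. For every weight in that interval, Lemma \ref{orth}(i) gives
\[\langle(\Sigma_{g_1}(x^*)-\Sigma_{g_1}(z))^2\rangle\ll K^{-\epsilon/2}+1/z.\]
This error and the error in Lemma \ref{dual} are both $o(\sigma)$. So \eqref{lowsig} and Minkowski's inequality give $\langle|\Sm(x,f)|^{2q}\rangle\gg\mathcal M_q(x,k)$ for $2/3\le q\le1$.

Finally, let $q<2/3$, and write $\frac23=\omega q+\frac34(1-\omega)$, so that $1/9\le\omega\le1$. By H\"older's inequality,
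\[\langle|\Sm(x,f)|^{4/3}\rangle\le\langle|\Sm(x,f)|^{2q}\rangle^\omega\langle|\Sm(x,f)|^{3/2}\rangle^{1-\omega}.\]
The lower bound for $q$ now follows from the case $q=2/3$ and Theorem \ref{upper}.\qed

\appendix
\section{The Bessel Functions}\label{bessel}

Recall that $\nu=k-1$ is large. By \cite[Lemma A.2]{Car},
\begin{equation}\label{A1}
J_\nu(v)\ll\begin{cases}v^2e^{-\nu}&\text{if }0\le v\le k/4,\\\exp(-\nu^{1/6})&\text{if }0\le v\le k-\sqrt k,\\k^{-1/3}&\text{for all }v\ge0.\end{cases}
\end{equation}
For $v\ge k+\sqrt k$, \cite[Lemma A.1]{Car} gives
\begin{equation}\label{A2}
J_\nu(v)=\sqrt{\frac2\pi}\,\frac{\cos\omega(v)}{(v^2-\nu^2)^{1/4}}+O\Big(\frac{v^2}{(v^2-\nu^2)^{7/4}}\Big),\qquad\omega''(v)=\frac{\nu^2}{v^2\sqrt{v^2-\nu^2}}.
\end{equation}
We also need the estimates
\begin{equation}\label{A3}
\int_0^vyJ_\nu(y)\,dy=\begin{cases}\nu+O(k^{7/8}+v^{1/2})&\text{if }v\ge k+\sqrt k,\\O(k)&\text{if }|v-k|\le\sqrt k.\end{cases}
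\end{equation}
The first follows from \eqref{A1} and \cite[Lemmas 3.2 and 3.3]{Car}, the latter applied on dyadic ranges. For the second, integrate the Airy approximation of \cite[Lemma A.1]{Car},
\[J_\nu(\nu+y\nu^{1/3})=(2/\nu)^{1/3}\mathrm{Ai}(-2^{1/3}y)+O\big((1+|y|^{9/4})/\nu\big)\qquad(|y|\le\nu^{4/15}),\]
and use the fact that $\mathrm{Ai}$ has a bounded primitive.

\begin{lemma}\label{besselft}
Let $Z\ge k$. Uniformly for $0\le a<b\le Z$ and real $\tau$,
\[\int_a^bJ_\nu(v)e^{i\tau v}dv\ll k^{1/6}(Z/k)^{3/2}.\]
\end{lemma}

\begin{proof}
By \eqref{A1}, the range $v\le k+\sqrt k$ contributes $O(k^{1/6})$. In the remaining range, the error term of \eqref{A2} contributes $O(1)$. The amplitude of the main term is monotone and $O(k^{-3/8})$, while $\omega''\ge\nu^2/Z^3$. The second derivative test therefore bounds the main term by $O(k^{-11/8}Z^{3/2})$.
\end{proof}

\end{document}
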